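\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\def\fa{{\mathfrak{a}}}
\def\fg{{\mathfrak{g}}}
\def\fh{{\mathfrak{h}}}
\def\fn{{\mathfrak{n}}}
\def\BA{{\mathbb{A}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CI{{\mathcal{I}}}
\def\ph{\varphi}
\def\be{\bar{e}}
\def\ff{\mathsf{f}}
\def\UU{U_q(L\fg)}
\def\UUp{U_q(L\fn^+)}
\def\UUo{U_q(L\fh)}
\def\UUm{U_q(L\fn^-)}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Standard Lyndon loop words via specialization]
      {Standard Lyndon loop words:\\ PBW bases via specialization}
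\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khomych, Korniichuk, Molokanov, and Tsymbaliuk that
the standard Lyndon loop words for any weighted order produce a PBW basis of $\UUp$. The basis
is lifted from $q=1$ within the new Drinfeld realization, without convex orders, affine Weyl
groups, or braid group actions. We also derive the exponent-tightness of these words from
a single commutator identity.
\end{abstract}

\maketitle


\section{Introduction}


\subsection{Summary}
\

Lyndon words index a basis of the free Lie algebra on an ordered alphabet. In the presence of
relations, Lalonde and Ram~\cite{LR} singled out the \emph{standard} Lyndon words, whose bracketings
still form a basis. For the positive part $\fn^+$ of a simple Lie algebra $\fg$ with simple roots
$\{\alpha_i\}_{i\in I}$, there is one such word for each positive root. Leclerc~\cite{L} showed that
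their $q$-bracketings are proportional to Lusztig's root vectors, and so give a PBW basis of $U_q(\fn^+)$.

Negu\c{t} and Tsymbaliuk~\cite{NT} carried this over to $L\fn^+=\fn^+[t,t^{-1}]$, using the infinite
alphabet $\CI=\{i^{(d)} \,|\, i\in I, d\in \BZ\}$. Their order on $\CI$ is the case $c_i=1$ of
the \emph{weighted orders}
\begin{equation}\label{eqn:order}
  i^{(d)} < j^{(e)} \qquad \Longleftrightarrow \qquad
  d/c_i > e/c_j \quad \text{or} \quad (d/c_i = e/c_j \text{ and } i<j) \,,
\end{equation}
which depend on a total order of $I$ and on positive integers $\{c_i\}_{i\in I}$. The main theorem
of Khomych, Korniichuk, Molokanov, and Tsymbaliuk~\cite[Theorem 5.8]{KKMT} asserts that for each
of these orders, the $q$-bracketings $e_\ell$ satisfy
\begin{equation}\label{eqn:pbw intro}
  \UUp \ = \bigoplus^{k \in \BN}_{\ell_1 \geq \dots \geq \ell_k \text{ standard Lyndon loop words}}
  \BQ(q)\cdot e_{\ell_1} \dots e_{\ell_k} \,,
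\end{equation}
and similarly for $\UUm$. Here $\BN=\BZ_{\geq 0}$.

The only earlier proof of~\eqref{eqn:pbw intro} known to us is that of~\cite{KKMT}, which follows
the plan of~\cite{NT}. One first shows that the words are \emph{exponent-tight} and that they induce
a convex order on the roots. This order is matched with a reduced decomposition in the extended
affine Weyl group. The $e_\ell$ are then identified with root vectors built by the braid group action,
through the isomorphism~\cite{B1} with the Drinfeld-Jimbo realization. Finally, \eqref{eqn:pbw intro}
is assembled from Beck's PBW bases~\cite{B2} of two subalgebras.

\medskip
\noindent
In this note, we deduce~\eqref{eqn:pbw intro} from the classical PBW theorem by setting $q=1$.
The obstacle is that the graded components of $\UUp$ are infinite-dimensional in general, so that
lifts of a basis need not span. We get around it in two steps.
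\begin{itemize}[leftmargin=0.5cm]

\item[$\bullet$]
A Lyndon word begins with its smallest letter. Hence, for any $a\in \CI$, the standard Lyndon loop
words in the letters $\geq a$ give a basis of the Lie algebra generated by these letters
(Proposition~\ref{prop:classical basis}). These letters form only finitely many words of each degree.

\item[$\bullet$]
The corresponding subalgebra of $\UUp$ has the expected limit at $q=1$ (Proposition~\ref{prop:limit}).
Indeed, the limit and the enveloping algebra are quotients of the same free algebra, and one recursion
decides which elements vanish in either of them (Lemma~\ref{lem:unique}).

\end{itemize}
Apart from textbook Lie theory, we quote only the basic properties of standard words
(Theorem~\ref{thm:LR}) and the triangular decomposition of $\UU$ (Theorem~\ref{thm:triangular}).
Both are also part of the setup of~\cite{KKMT}. No result of~\cite{KKMT} or~\cite{NT} is assumed.

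The two steps above do not involve exponent-tightness~\cite[Theorem 3.6]{KKMT}, the main combinatorial
result of that paper, but we reprove it as well (Theorem~\ref{thm:tight}). Like the original proof,
ours raises one exponent and lowers another. We do so within a single commutator, so that neither
Leclerc's algorithm nor an induction is needed.

\medskip
\noindent
Specialization at $q=1$ is an old method, and several of our ingredients have precedents.
Enriquez~\cite{E} used it to lift PBW bases for Kac-Moody algebras, and found the classical limit
of the positive half of the quantum loop algebra over $\mathbb{C}[[\hbar]]$. That such flatness gives
the linear independence of ordered monomials is a remark of Etingof recorded in~\cite[\S1.1]{T}.
Closest to us is the work of Damiani~\cite{D}, who compared the two realizations of quantum affine
algebras by bounding the exponents on one side and then specializing. We borrow this truncation
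from her. The statement of Proposition~\ref{prop:limit} can essentially be extracted from~\cite{D},
where the limit is studied by generators and relations. Our contribution is the observation that
Lyndon words are adapted to the truncation, together with a direct proof of
Proposition~\ref{prop:limit} that needs no presentation of either side.


\subsection{Outline}
\

\noindent
The paper is organized as follows:
\begin{itemize}[leftmargin=0.5cm]

\item[$\bullet$]
In Section~\ref{sec:lie}, we collect the facts on Lyndon words that we need.

\item[$\bullet$]
In Section~\ref{sec:loop}, we apply them to $L\fn^+$ and prove exponent-tightness.

\item[$\bullet$]
In Section~\ref{sec:quantum}, we compute the classical limit and prove~\eqref{eqn:pbw intro}.

\item[$\bullet$]
In Section~\ref{sec:general}, we treat further orders, including all those of~\cite[Section 6]{KKMT}.

\end{itemize}


\section{Lyndon words and Lie algebras}\label{sec:lie}

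In this Section, we fix our conventions on words and state the results of~\cite{LR,Lo} to be used below.


\subsection{Lyndon words}
\

Let $X$ be a totally ordered set, possibly infinite. We order the words $[a_1\dots a_k]$ in the
alphabet $X$ lexicographically, a proper prefix of a word being smaller than the word itself.

\begin{definition}
A nonempty word is \underline{Lyndon} if all its proper nonempty suffixes are larger than it.
\end{definition}

In particular, no letter of a Lyndon word is smaller than the first one. We shall use two
factorizations, see~\cite[\S5.1]{Lo}. A Lyndon word of length $>1$ has a \emph{costandard factorization}
$\ell=\ell_1\ell_2$ into Lyndon words, with $\ell_2$ its longest proper Lyndon suffix. Every word has a
unique \emph{canonical factorization} $w=\ell_1\dots \ell_k$ into Lyndon words $\ell_1\geq \dots \geq \ell_k$.


\subsection{Standard words}
\

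Let $\fa$ be a graded Lie algebra over $\BQ$ generated by elements $\{\be_a\}_{a\in X}$ of degree one.
Bars will distinguish classical elements from quantum ones. Using the above factorizations, we set
\begin{equation}\label{eqn:bracketing}
  \be_{[a]}=\be_a \,, \qquad \be_\ell=[\be_{\ell_1},\be_{\ell_2}]\in \fa \,, \qquad
  \be_w=\be_{\ell_1}\dots \be_{\ell_k}\in U(\fa) \,.
\end{equation}
To a word $w=[a_1\dots a_k]$ we also attach the monomial $m_w=\be_{a_1}\dots \be_{a_k}\in U(\fa)$.

\begin{definition}\label{def:standard}
(a) A word $w$ is \underline{standard} if $m_w$ lies outside the span of $\{m_v \,|\, v>w\}$.

\medskip
\noindent
(b) A Lyndon word $\ell$ is \underline{standard Lyndon} if $\be_\ell$ lies outside the span of
$\{\be_{\ell'} \,|\, \ell'>\ell \text{ Lyndon}\}$.
\end{definition}

\begin{theorem}\label{thm:LR}
(a) (\cite[Theorem 5.3.1]{Lo}) The elements $\be_\ell$, with $\ell$ Lyndon, span $\fa$.

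\medskip
\noindent
(b) (\cite[\S2]{LR}) A word is standard iff all terms of its canonical factorization are standard Lyndon.
\end{theorem}

The infinite case reduces to that of finite $X$. Indeed, linear combinations are finite, so a word is
standard (Lyndon) iff it is so for every sufficiently large finite subalphabet, with respect to the
Lie subalgebra that the latter generates.


\section{Standard Lyndon loop words}\label{sec:loop}

In this Section, we specialize the above to the loop algebra. Let $\fg=\fn^+\oplus \fh\oplus \fn^-$ be
a split simple finite-dimensional Lie algebra over $\BQ$, with positive roots $\Delta^+$, root lattice $Q$,
and $Q^+=\sum_{i\in I}\BN\alpha_i$. The invariant pairing on $Q$ is positive definite, with
$(\alpha_i,\alpha_i)\in 2\BZ$. We set $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ and choose
Chevalley generators such that $[\be_i,\bar{f}_j]=\delta_{ij}\bar{h}_i$ and $[\bar{h}_i,\be_j]=a_{ij}\be_j$.

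We take $X=\CI$ with the order~\eqref{eqn:order}, and $\fa=L\fn^+\subset L\fg=\fg[t,t^{-1}]$ with the
generators $\be_{i^{(d)}}=\be_i\otimes t^d$. Words in $\CI$ are called \emph{loop words}. They are graded
by $Q^+\times \BZ$ via $\deg i^{(d)}=(\alpha_i,d)$, and so is $L\fn^+$. Definition~\ref{def:standard} now
provides standard (Lyndon) loop words. These are the same as in~\cite{KKMT}, see Proposition~\ref{prop:stable}.


\subsection{Truncation}
\

For every letter $a\in \CI$, there are integers $\{p_j\}_{j\in I}$ such that
\begin{equation}\label{eqn:half}
  \CI_{\geq a} := \big\{b\in \CI \,\big|\, b\geq a\big\} = \big\{j^{(d)} \,\big|\, j\in I,\ d\leq p_j\big\} \,.
\end{equation}
The degree of a loop word fixes its length and the sum of its exponents. Therefore:
\begin{equation}\label{eqn:finite}
  \text{there are finitely many words in $\CI_{\geq a}$ of any given degree.}
\end{equation}
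Let $L_a\fn^+\subset L\fn^+$ be the Lie subalgebra generated by $\{\be_b\}_{b\geq a}$, and let $S_a$ be
the set of those standard loop words whose letters all lie in $\CI_{\geq a}$.

\begin{proposition}\label{prop:classical basis}
The elements $\be_\ell$ with $\ell\in S_a$ Lyndon form a basis of $L_a\fn^+$, and the elements $\be_w$
with $w\in S_a$ form a basis of $U(L_a\fn^+)$.
\end{proposition}

\begin{proof}
Fix a degree, and use~\eqref{eqn:finite} to list the Lyndon words in $\CI_{\geq a}$ of that degree as
$\ell_1>\dots>\ell_n$. A Lyndon loop word larger than some $\ell_k$ has its first letter, hence all its
letters, in $\CI_{\geq a}$. Thus $\ell_k$ is standard Lyndon iff $\be_{\ell_k}$ is not in the span of
$\be_{\ell_1},\dots,\be_{\ell_{k-1}}$. The $\be_{\ell_k}$ with this property form a basis of the span of
$\be_{\ell_1},\dots,\be_{\ell_n}$, which is the whole graded component of $L_a\fn^+$ by
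Theorem~\ref{thm:LR}(a). The second claim follows by the PBW theorem and Theorem~\ref{thm:LR}(b).
\end{proof}

The union of the $L_a\fn^+$ is $L\fn^+$, whose nonzero graded components are one-dimensional and
indexed by $\Delta^+\times \BZ$. So each $(\alpha,d)\in \Delta^+\times \BZ$ is the degree of exactly one
standard Lyndon loop word $\ell(\alpha,d)$, and no other degrees occur. It is the largest Lyndon loop
word of that degree with a nonzero bracketing.


\subsection{Exponent tightness}
\

The following is~\cite[Theorem 3.6]{KKMT}:

\begin{theorem}\label{thm:tight}
Every standard Lyndon loop word $\ell=[i_1^{(d_1)}\dots\, i_n^{(d_n)}]$ is \underline{exponent-tight}, that is:
\begin{equation*}
  i_k^{(d_k)}\geq i_r^{(d_r+1)} \qquad \forall\, 1\leq k,r\leq n \,.
\end{equation*}
\end{theorem}

\begin{proof}
Let $a=i^{(d)}$ be the first, hence the smallest, letter of $\ell$. If the claim fails, then $\ell$
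contains a letter $j^{(e)}$ with $j^{(e)}>j^{(e+1)}>a$. Reading from the nearest occurrence of $a$ on its
left, we get a subword $u=[a\, b_1\dots b_k\, j^{(e)}]$ of consecutive letters of $\ell$, with $k\geq 0$
and all $b_r>a$. In $L\fn^+$, we have
\begin{equation*}
  \big[[\dots[\be_{i^{(d)}},\be_{b_1}],\dots,\be_{b_k}],\be_{j^{(e)}}\big] =
  \big[[\dots[\be_{i^{(d-1)}},\be_{b_1}],\dots,\be_{b_k}],\be_{j^{(e+1)}}\big] \,,
\end{equation*}
since the total power of $t$ is the same on both sides. Expand the commutators into monomials.
The monomial $m_u$ occurs once on the left, and every other monomial on either side begins with a
letter $>a$. So $m_u$ is a linear combination of $m_v$ for words $v>u$ of the same length. Multiplying
on both sides by the remaining letters of $\ell$, we see that $\ell$ is not standard. This contradicts
Theorem~\ref{thm:LR}(b).
\end{proof}


\subsection{Stabilization}
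\

In~\cite{KKMT}, Definition~\ref{def:standard} is applied to the finite alphabets
$\CI^{(s)}=\{i^{(d)} \,|\, |d|\leq sc_i\}$ with $s\in \BN$, and the outcome is shown to be independent
of $s$. Let us check that this gives the same words.

\begin{proposition}\label{prop:stable}
A word in $\CI^{(s)}$ is standard (Lyndon) for the alphabet $\CI^{(s)}$ iff it is so for the alphabet $\CI$.
\end{proposition}

\begin{proof}
The ``if'' part is clear, and by Theorem~\ref{thm:LR}(b) we only need the converse for Lyndon words.
Let $\ell'$ be standard Lyndon for $\CI^{(s)}$, of degree $(\alpha,d)$. Then $\be_{\ell'}\ne 0$, so the word
$\ell=\ell(\alpha,d)\geq \ell'$ has a proportional bracketing. To get $\ell=\ell'$, it thus suffices to show
that $\ell$ is a word in $\CI^{(s)}$. Recall that $\deg \ell=\deg \ell'$. If $\ell$ contains $i^{(k)}$ with
$k>sc_i$, it must therefore contain some $j^{(m)}$ with $m<sc_j$. If it contains $j^{(m)}$ with $m<-sc_j$,
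it must contain some $i^{(k)}$ with $k>-sc_i$. In both cases $k/c_i>(m+1)/c_j$, contrary to
Theorem~\ref{thm:tight}.
\end{proof}


\section{Quantum loop algebras and PBW bases}\label{sec:quantum}

In this Section, we lift the bases of Proposition~\ref{prop:classical basis} to the quantum loop algebra.


\subsection{Quantum loop algebras}
\

Put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $q_{ij}=q^{(\alpha_i,\alpha_j)}=q_i^{a_{ij}}$, and let
$\binom{n}{k}_i$ denote the symmetric $q_i$-binomial coefficient. We shall use the series
\begin{equation*}
  e_i(z)=\sum_{k\in \BZ} e_{i,k}z^{-k} \,, \qquad f_i(z)=\sum_{k\in \BZ} f_{i,k}z^{-k} \,, \qquad
  \ph^\pm_i(z)=\sum_{l\in \BN} \ph^\pm_{i,l}z^{\mp l} \,,
\end{equation*}
and the convention that $\ph^\pm_{i,l}=0$ for $l<0$.

\begin{definition}
The \underline{quantum loop algebra} $\UU$ is generated over $\BQ(q)$ by the coefficients of these series.
The $\ph^\pm_{i,l}$ all commute, $\ph^+_{i,0}\ph^-_{i,0}=1$, and
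\begin{gather}
  (z-q_{ij}u)\, e_i(z)e_j(u) = (q_{ij}z-u)\, e_j(u)e_i(z) \,, \label{eqn:ee} \\
  (z-q_{ij}u)\, \ph^\pm_i(z)e_j(u) = (q_{ij}z-u)\, e_j(u)\ph^\pm_i(z) \,, \label{eqn:phe} \\
  \mathop{\mathrm{Sym}}_{z_1,\dots,z_n}\, \sum_{k=0}^{n} (-1)^k \binom{n}{k}_i
    e_i(z_1)\dots e_i(z_k)e_j(u)e_i(z_{k+1})\dots e_i(z_n) = 0 \,, \label{eqn:serre} \\
  [e_{i,k},f_{j,m}] = \delta_{ij}\, \frac{\ph^+_{i,k+m}-\ph^-_{i,-k-m}}{q_i-q_i^{-1}} \,, \label{eqn:ef}
\end{gather}
where $i\ne j$ and $n=1-a_{ij}$ in~\eqref{eqn:serre}. The remaining defining relations are
\eqref{eqn:ee}--\eqref{eqn:serre} with $f$ and $q^{-1}$ in place of $e$ and $q$.
\end{definition}

Let $\UUp$, $\UUo$, $\UUm$ be the subalgebras generated by the $e_{i,k}$, the $\ph^\pm_{i,l}$, and
the $f_{i,k}$. The first of these is $Q^+\times \BZ$-graded via $\deg e_{i,k}=(\alpha_i,k)$. Inverting the
variables in the defining relations, we see that $\UU$ has a $\BQ(q)$-algebra automorphism
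\begin{equation}\label{eqn:omega}
  \omega\colon \quad e_{i,k}\mapsto f_{i,-k} \,, \qquad f_{i,k}\mapsto e_{i,-k} \,, \qquad
  \ph^\pm_{i,l}\mapsto \ph^\mp_{i,l} \,.
\end{equation}
We need one structural fact, which is proved in~\cite{He} directly from the relations, for any
symmetrizable Cartan matrix.\footnote{In~\cite{He}, $q$ is a complex number which is not a root of unity,
and the factors come in the opposite order. One takes $q$ transcendental and applies $\omega$.}

\begin{theorem}\label{thm:triangular}(\cite[\S3.3]{He})
The multiplication map
  $$ \UUp\otimes \UUo\otimes \UUm \longrightarrow \UU $$
is bijective, and $\UUo$ is the algebra of polynomials in $\{\ph^\pm_{i,l}\}_{i\in I}^{l>0}$ over the
algebra of Laurent polynomials in $\{\ph^+_{i,0}\}_{i\in I}$.
\end{theorem}

The $q$-analogue of~\eqref{eqn:bracketing} is as follows.

\begin{definition}
For a loop word $w$, the element $e_w\in \UUp$ is given by
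\begin{equation*}
  e_{[i^{(d)}]}=e_{i,d} \,, \qquad
  e_\ell=e_{\ell_1}e_{\ell_2}-q^{(\gamma_1,\gamma_2)}e_{\ell_2}e_{\ell_1} \,, \qquad
  e_w=e_{\ell_1}\dots e_{\ell_k} \,.
\end{equation*}
The second formula uses the costandard factorization, with $\gamma_r$ the $Q^+$-degree of $\ell_r$,
and the third uses the canonical one. The same rules, starting from $f_{[i^{(d)}]}=f_{i,-d}$,
give $f_w\in \UUm$.
\end{definition}

We can now state the main theorem, \cite[Theorem 5.8]{KKMT}:

\begin{theorem}\label{thm:PBW}
There are decompositions
\begin{multline*}
  \UUp \ = \bigoplus^{k \in \BN}_{\ell_1 \geq \dots \geq \ell_k \text{ standard Lyndon loop words}}
  \BQ(q)\cdot e_{\ell_1}\dots e_{\ell_k} \ = \\
  \bigoplus_{w \text{ standard loop word}} \BQ(q)\cdot e_w \,,
\end{multline*}
and likewise for $\UUm$ with $f$ in place of $e$.
\end{theorem}

We prove it in Subsection~\ref{sub:proof}, after Lemma~\ref{lem:unique} and Proposition~\ref{prop:limit}.


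\subsection{A uniqueness lemma}
\

Let $T=\bigoplus_{\alpha\in Q^+}T_\alpha$ be the free associative $\BQ$-algebra on
$\{x_{j,r}\}_{j\in I}^{r\in \BN}$, where $x_{j,r}\in T_{\alpha_j}$. In the next definition,
$\partial$ models the commutator with a lowering generator.

\begin{definition}\label{def:admissible}
A quotient $R$ of $T$ by a proper $Q^+$-graded ideal is \underline{admissible} if the following
holds for each $i\in I$:

\medskip
\noindent
(a) The operator $\ad x_{i,0}$ is locally nilpotent on $R$.

\medskip
\noindent
(b) There are an $R$-bimodule $M$, free as a left $R$-module with a basis $\kappa,\psi_0,\psi_1,\dots$,
and a derivation $\partial\colon R\to M$, such that for all $j,r,l$:
\begin{equation}\label{eqn:rules}
  [\kappa,x_{j,r}]=0 \,, \qquad [\psi_l,x_{j,r}]=a_{ij}\, x_{j,r+l}\, \kappa \,, \qquad
  \partial x_{j,r}=\delta_{ij}\, \psi_r \,.
\end{equation}
\end{definition}

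\begin{lemma}\label{lem:unique}
All admissible quotients $T\to R$ have the same kernel.
\end{lemma}

The proof combines the usual $\mathfrak{sl}_2$ computation with the familiar idea of detecting an element
by its derivatives, cf.~\cite[Lemma 1.2.15]{Lu}.

\begin{proof}
We show that the kernel of $T_\alpha\to R$ is independent of $R$, by induction on the height of $\alpha$.
It is zero for $\alpha=0$. If $\alpha\ne 0$, then $(\alpha,\alpha)>0$, so we may fix $i\in I$ with
$\alpha-\alpha_i\in Q^+$ and $m:=2(\alpha_i,\alpha)/(\alpha_i,\alpha_i)>0$. Let $M,\partial$ correspond
to this $i$.

We claim that $\partial$ is injective on $R_\alpha$. Suppose that $y\in R_\alpha$ and $\partial y=0$, and
put $y_n=(\ad x_{i,0})^n y$. By~\eqref{eqn:rules}, we have
\begin{equation*}
  \partial y_{n+1} = [\psi_0,y_n]+[x_{i,0},\partial y_n] = (m+2n)\, y_n\kappa+[x_{i,0},\partial y_n] \,,
\end{equation*}
and induction on $n$ gives
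\begin{equation*}
  \partial y_{n+1}=(n+1)(m+n)\, y_n\kappa \qquad \forall\, n\in \BN \,.
\end{equation*}
Thus $y_{n+1}=0$ implies $y_n=0$. Since $y_n=0$ for large $n$, we get $y=0$, as claimed.

To compute $\partial$ of a monomial, one replaces a factor $x_{i,r}$ by $\psi_r$ in all possible ways,
and then moves $\psi_r$ and $\kappa$ to the right by~\eqref{eqn:rules}. This procedure does not refer to $R$.
It yields linear maps $D,D_0,D_1,\ldots\colon T_\alpha\to T_{\alpha-\alpha_i}$, independent of $R$, such that
\begin{equation*}
  \partial y=D(y)\,\kappa+\sum_{l\in \BN} D_l(y)\,\psi_l \quad \text{in } M \qquad \forall\, y\in T_\alpha \,,
\end{equation*}
the sum being finite. By the claim and the freeness of $M$, an element $y\in T_\alpha$ vanishes in $R$
iff $D(y)$ and all $D_l(y)$ do. By the induction hypothesis, this condition is independent of $R$.
\end{proof}


\subsection{The classical limit}
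\

Let $\BA\subset \BQ(q)$ be the discrete valuation ring of rational functions regular at $q=1$.
Fix $a\in \CI$, with $\{p_j\}_{j\in I}$ as in~\eqref{eqn:half}. Let $B_a\subset \UUp$ be the
$\BA$-subalgebra generated by $\{e_{j,d} \,|\, j\in I,\ d\leq p_j\}$.

\begin{proposition}\label{prop:limit}
The assignment $e_{j,d}\mapsto \be_j\otimes t^d$ defines an algebra isomorphism
  $$ B_a/(q-1)B_a \ \simeq \ U(L_a\fn^+) \,. $$
\end{proposition}

\begin{proof}
The two sides are graded quotients of $T$, via $x_{j,r}=e_{j,p_j-r}$ and $x_{j,r}=\be_j\otimes t^{p_j-r}$
respectively, and both have $\BQ$ in degree zero. By Lemma~\ref{lem:unique}, it suffices to show that
both are admissible. Fix $i\in I$. By the Leibniz rule, it is enough to check condition~(a) of
Definition~\ref{def:admissible} on the generators.

\medskip
\noindent
\emph{The case $R=U(L_a\fn^+)$.} Condition~(a) holds since $\fn^+$ is nilpotent. For~(b), we work
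in $U(L\fg)$ and take
\begin{equation*}
  \kappa=1 \,, \qquad \psi_l=\bar{h}_i\otimes t^{-l} \,, \qquad
  M=R\kappa+\sum_{l\in \BN} R\psi_l \,, \qquad \partial y=[y,\bar{f}_i\otimes t^{-p_i}] \,.
\end{equation*}
Then~\eqref{eqn:rules} is clear, and $\kappa,\psi_0,\psi_1,\dots$ is a basis of $M$ by the PBW theorem.

\medskip
\noindent
\emph{The case $R=B_a/(q-1)B_a$.} For $j\ne i$, the coefficient of $(z_1\dots z_n)^{-p_i}u^{r-p_j}$
in~\eqref{eqn:serre} is a relation in $B_a$, which gives $(\ad x_{i,0})^{1-a_{ij}}x_{j,r}=0$ in $R$.
In the same way, \eqref{eqn:ee} gives $[x_{i,r},x_{i,s+1}]=[x_{i,r+1},x_{i,s}]$ in $R$ for all $r,s\in \BN$.
Hence $[x_{i,0},x_{i,r}]=[x_{i,r},x_{i,0}]$, so this commutator is zero. This proves~(a).

For~(b), we work in $\UU$ and take
\begin{equation*}
  \kappa=\ph^+_{i,0} \,, \qquad \psi_l=\frac{\delta_{l0}\,\kappa-\ph^-_{i,l}}{q_i-q_i^{-1}} \,, \qquad
  N=B_a\kappa+\sum_{l\in \BN} B_a\psi_l \,.
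\end{equation*}
By Theorem~\ref{thm:triangular}, $N$ is a free left $B_a$-module with the basis $\kappa,\psi_0,\psi_1,\dots$.
Comparing coefficients in~\eqref{eqn:phe}, we find for all $l,r\in \BN$:
\begin{equation*}
  \kappa x_{j,r}=q_{ij}x_{j,r}\kappa \,, \qquad
  q_{ij}\ph^-_{i,l}x_{j,r}-x_{j,r}\ph^-_{i,l} = \ph^-_{i,l-1}x_{j,r+1}-q_{ij}x_{j,r+1}\ph^-_{i,l-1} \,.
\end{equation*}
Using the first identity, we may rewrite the second as
\begin{align*}
  q_{ij}\psi_0x_{j,r}-x_{j,r}\psi_0 &= \frac{q_{ij}^2-1}{q_i-q_i^{-1}}\, x_{j,r}\kappa \,, \\
  q_{ij}\psi_lx_{j,r}-x_{j,r}\psi_l &= \psi_{l-1}x_{j,r+1}-q_{ij}x_{j,r+1}\psi_{l-1} \qquad (l\geq 1) \,.
\end{align*}
The fraction lies in $\BA$ and equals $a_{ij}$ at $q=1$. Induction on $l$ now shows that all
$\psi_lx_{j,r}$ lie in $N$, so that $N$ is a $B_a$-bimodule. In the $R$-bimodule $M=N/(q-1)N$, the same
identities give $[\kappa,x_{j,r}]=0$ and
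\begin{equation*}
  [\psi_l,x_{j,r}]=[\psi_0,x_{j,r+l}]=a_{ij}\,x_{j,r+l}\,\kappa \,.
\end{equation*}
Finally, $[x_{j,r},f_{i,-p_i}]=\delta_{ij}\psi_r$ by~\eqref{eqn:ef}. Thus $y\mapsto [y,f_{i,-p_i}]$ is an
$\BA$-linear derivation $B_a\to N$, and its reduction modulo $q-1$ is the required $\partial$.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:PBW}}\label{sub:proof}
\

By Theorem~\ref{thm:LR}(b), the two sums in Theorem~\ref{thm:PBW} have the same terms. Fix $a\in \CI$.
For $w\in S_a$, the element $e_w$ lies in $B_a$. Its image in $U(L_a\fn^+)$ under
Proposition~\ref{prop:limit} is $\be_w$, since $q$-commutators reduce to commutators. By
Proposition~\ref{prop:classical basis}, the homogeneous elements $\{e_w\}_{w\in S_a}$ therefore reduce
to a basis of $B_a/(q-1)B_a$.

Each $Q^+\times \BZ$-graded component of $B_a$ is a finitely generated $\BA$-module by~\eqref{eqn:finite}.
It lies in a $\BQ(q)$-vector space, so it is torsion-free, hence free of finite rank. The matrix
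expressing the $e_w$ of that degree in a basis of this component is square and invertible modulo $q-1$.
It is thus invertible over $\BA$. So $\{e_w\}_{w\in S_a}$ is an $\BA$-basis of $B_a$, and consequently
a $\BQ(q)$-basis of $\BQ(q)\cdot B_a$.

Any finite set of letters is contained in some $\CI_{\geq a}$. Hence every element of $\UUp$ lies in some
$\BQ(q)\cdot B_a$, and every finite set of standard loop words lies in some $S_a$. It follows that the $e_w$,
with $w$ standard, span $\UUp$ and are linearly independent. The automorphism~\eqref{eqn:omega} sends
$e_w$ to $f_w$, which gives the result for $\UUm$. \qed

\begin{remark}
The order of the factors entered only through the classical PBW theorem. So the products of the $e_\ell$,
ordered by \emph{any} total order of the standard Lyndon loop words, also form a basis of $\UUp$. On the
other hand, the longer route of~\cite{KKMT} shows along the way that the lexicographic order is convex and
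that the $e_\ell$ match Beck's root vectors. We neither use nor reprove these facts.
\end{remark}


\section{Generalization to other orders}\label{sec:general}

In this Section, we note that nothing above is special to the weighted orders. Except in
Proposition~\ref{prop:stable}, we used only the property~\eqref{eqn:half} of the order and its consequence
$i^{(d+1)}<i^{(d)}$. We have therefore proved:

\begin{theorem}\label{thm:general}
Theorems~\ref{thm:tight} and~\ref{thm:PBW} hold for every total order on $\CI$ such that all the sets
$\CI_{\geq a}$ are of the form~\eqref{eqn:half}.
\end{theorem}

In~\cite[Section 6]{KKMT}, the ratios $d/c_i$ in~\eqref{eqn:order} are replaced by $\ff_i(d)$, for strictly
increasing functions $\ff_i\colon \BZ\to \BR$ which vanish at $0$ and have infinitely many common values of
each sign. Every $\ff_i(d)$ then lies strictly between two common values, which implies~\eqref{eqn:half}.
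The finite alphabets used there are $\{i^{(d)} \,|\, N^-\leq \ff_i(d)\leq N^+\}$, for common values $N^\pm$.
The proof of Proposition~\ref{prop:stable} applies to them, with $\ff_i^{-1}(N^\pm)$ in place of $\pm sc_i$
and $\ff_i(d)$ in place of $d/c_i$. Thus Theorem~\ref{thm:general} covers all these orders. It also
covers~\eqref{eqn:order} with arbitrary real weights $c_i>0$, for which nonzero common values need not exist.


\end{document}
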